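\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bc}{\mathbf c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Pc}{\mathrm P_c}
\newcommand{\W}{\mathrm W_+}
\newcommand{\PP}{\mathbf P}
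\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Asymptotic stability under random $L^2$ perturbations]{Asymptotic stability of small ground states for NLS under random $L^2$ perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Schr\"odinger equation on $\R^3$ with a Schwartz potential that carries one bound state. Camps proved that its small ground states are asymptotically stable, with high probability, under Wiener randomized perturbations in $\cH^s$ for $s>1/4$. We prove this for all $s\ge0$, and we show that in the focusing case it fails for every $s<0$. The endpoint $s=0$ is new even without a potential, where the range $s>0$ was known. The theorem holds in a modulation space larger than $L^2$, so it also covers some perturbations of infinite mass and negative regularity, with no renormalization. The proof adds the random unit cubes to the initial datum one at a time. Each increment of the solution is subcritical in its own Galilean frame, and is a martingale difference up to a summable error.
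\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}\tag{NLS}
i\partial_t\psi+\Delta\psi=V\psi+\cN(\psi),\qquad \cN(\psi)=\mu|\psi|^2\psi,\quad \mu=\pm1,\quad x\in\R^3 .
\end{equation}
The potential $V$ is real and Schwartz. We assume that $H=-\Delta+V$ has exactly one eigenvalue $e_0$, which is negative and simple, and that zero is not a resonance. Let $\phi_0$ be a real normalized eigenfunction and let $\Pc$ be the projection onto its orthogonal complement. For small $z=z_1+iz_2$ there are nonlinear ground states
\begin{equation}\label{gs}
HQ+\cN(Q)=EQ,\qquad Q(z)=z\phi_0+O(|z|^3),\quad E(z)=e_0+O(|z|^2).
\end{equation}
Gustafson, Nakanishi and Tsai \cite{GNT} proved that a solution which is small in $\cH^1$ splits as $Q(z(t))+\eta(t)$, where $|z(t)|$ converges, $\eta$ scatters, and $\eta(t)\in\cH_c(z(t))$. Here
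\begin{equation}\label{orth}
\cH_c(z)=\Big\{\eta:\ \operatorname{Re}\int i\eta\,\overline{\partial_{z_j}Q(z)}\,dx=0,\ j=1,2\Big\}.
\end{equation}
The scaling-critical space is $\cH^{1/2}$. Camps \cite{Camps} went below it, and allowed randomized perturbations in $\cH^s$ for $s>1/4$. Our aim is to find how rough these perturbations can be.

\subsection{Main result}
Fix $\Phi\in C_c^\infty(\R^3)$ supported in $[-1,1]^3$ with $\sum_{k\in\Z^3}\Phi(\cdot-k)=1$. Let $(g_k)_{k\in\Z^3}$ be independent complex random variables of mean zero, with $\mathbf E\exp(|g_k|^2/C_0^2)\le2$ for some $C_0$. The Wiener randomization of $f$ and its truncations are
\[
f^\omega=\sum_{k\in\Z^3}g_k(\omega)\Phi(D-k)f,\qquad f^\omega_{\le J}=\sum_{|k|\le J}g_k(\omega)\Phi(D-k)f .
\]
Let $P_n$ be the Fourier projection onto $n+[0,1)^3$. We measure $f$ in the modulation space $\cM$ with norm
\[
\norm{f}_{\cM}=\Big(\sum_{n\in\Z^3}\norm{P_nf}_{L^2}^q\Big)^{1/q},\qquad q=2.01 .
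\]
Note that $\norm f_{\cM}\le\norm f_{L^2}$ and $\cM\subset\cH^{-1/2}$. By a solution we mean a distributional solution in $C_t\cH^{-1/2}\cap L^4_{t,\rm loc}L^4_x$. For data in $\cH^{1/2}$, ``the solution'' is the usual one given by the Strichartz estimates.

\begin{theorem}[Probabilistic asymptotic stability]\label{main}
There are $\delta_0,c,C>0$ with the following property. Let $0<\delta\le\delta_0$ and $f\in\cM$, for instance $f\in L^2(\R^3)$. There is an event $\Omega_{f,\delta}$ with
\begin{equation}\label{prob}
\PP(\Omega\setminus\Omega_{f,\delta})\le C\exp\big(-c\delta^2\norm f_{\cM}^{-2}\big)
\end{equation}
such that the following holds for all $\omega\in\Omega_{f,\delta}$ and all $\psi_0$ with $\norm{\psi_0}_{\cH^{1/2}}\le\delta$.
\begin{enumerate}[(i)]
\item The solutions of \eqref{nls} with data $\psi_0+f^\omega_{\le J}$ exist for all $t\geq0$. As $J\to\infty$ they converge in $\cH^{-1/2}$, locally uniformly in time, to a solution $\psi\in C(\R_+;\cM)$ with datum $\psi_0+f^\omega$.
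\item We have $\psi(t)=Q(z(t))+\eta(t)$ for a unique small $z(t)$ with $\eta(t)\in\cH_c(z(t))$, and
\[
\norm z_{L^\infty_t}+\norm\eta_{L^\infty_t\cM}+\norm\eta_{L^4_{t,x}}+\norm{\jb x^{-2}\eta}_{L^2_{t,x}}\le C\delta,\qquad\norm{\dot z+iE(z)z}_{L^1_t}\le C\delta^3 .
\]
There are $z_+\in\C$ and $h_+\in\cM$ such that, as $t\to+\infty$,
\begin{equation}\label{conv}
z(t)\exp\Big(i\int_0^tE(z)\,d\tau\Big)\to z_+,\qquad \eta(t)-e^{it\Delta}(f^\omega+h_+)\to0\ \text{ in }\cM .
\end{equation}
\item Suppose that $f\in\cH^s$ with $s\ge0$, and let $r=\min(3s,1/2)$. Outside a null set of $\omega$, we have $\psi-e^{it\Delta}f^\omega\in C(\R_+;\cH^r)$ and $h_+\in\cH^r$, and the second limit in \eqref{conv} holds in $\cH^r$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-unique}
The solution is unique in the class $U+Y^{1/2}_{\rm loc}$. Here $U$ is given by Theorem \ref{flat} below, and $Y^{1/2}$ is the critical space of Section \ref{sec-lin}. For $s\ge1/6$ this class is $e^{it\Delta}f^\omega+Y^{1/2}_{\rm loc}$. Negative times are handled by considering $\bar\psi(-t)$, since $\overline{f^\omega}$ is a Wiener randomization of $\bar f$.
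\end{remark}

In \cite{Camps} the randomization is adapted to $H$. Let $\W$ be the strong limit of $e^{itH}e^{it\Delta}$ as $t\to+\infty$. The distorted randomization of $u_0$ is $\tilde u_0^\omega=\sum_kg_k\W\Phi(D-k)\W^*u_0$. In that setting our result reads as follows.

\begin{corollary}\label{cor}
There is $\delta_1>0$ with the following property. Let $0\le s\le1/2$, $r=\min(3s,1/2)$, $u_0\in\cH^s$ and $\epsilon>0$. Outside an event of probability at most $C\exp(-c\epsilon^{-2}\norm{u_0}_{L^2}^{-2})$, for all $\norm{\psi_0}_{\cH^{1/2}}\le\delta_1$, equation \eqref{nls} with datum $\epsilon\tilde u_0^\omega+\psi_0$ has a global solution
\[
\psi=\epsilon e^{-itH}\tilde u_0^\omega+v=Q(z)+\eta,\qquad v\in C(\R;\cH^r),\quad\eta\in\cH_c(z),
\]
unique as in Remark \ref{rem-unique}. The first limit in \eqref{conv} holds, and there is $\eta_+\in\cH^r\cap\operatorname{Ran}\Pc$ with
\[
\norm{\eta(t)-e^{-itH}(\epsilon\tilde u_0^\omega+\eta_+)}_{\cH^r}\to0\qquad(t\to+\infty).
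\]
\end{corollary}

Thus the conclusion of \cite[Theorem 1.1]{Camps}, with a remainder in $\cH^{1/2}$, holds for $s\ge1/6$, and asymptotic stability persists down to $s=0$. One cannot go further in the Sobolev scale.

\begin{proposition}[Failure below $L^2$]\label{sharp}
Let $\mu=-1$ and $s<0$, and let the $g_k$ be standard complex Gaussians. For every $\epsilon>0$ there is a Schwartz function $f$ with $\norm f_{\cH^s}\le\epsilon$ such that, with probability at least $1-\epsilon$, the solution of \eqref{nls} with datum $f^\omega$ blows up before time $\epsilon$.
\end{proposition}

The main step in the proof of Theorem \ref{main} concerns the equation without potential,
\begin{equation}\label{nls0}\tag{NLS$_0$}
i\partial_tU+\Delta U=\cN(U).
\end{equation}

\begin{theorem}\label{flat}
Let $f\in\cM$ and $0<\delta\le\delta_0$. On an event $\Omega_{f,\delta}$ satisfying \eqref{prob}, the solutions of \eqref{nls0} with data $f^\omega_{\le J}$ exist for all $t\ge0$. They converge in $L^\infty_t\cM\cap L^4_{t,x}$ to a solution $U$ with datum $f^\omega$, which scatters in $\cM$. If $f\in L^2$, then almost surely on this event $U\in C(\R_+;L^2)$ and $U$ scatters in $L^2$.
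\end{theorem}

\begin{remark}
The space $\cM$ contains the function with $\hat f(\xi)=\jb\xi^{-1.495}$, which is not in $\cH^{-1/200}$. So negative regularity is allowed, provided that the mass is spread over many cubes. We do not claim that $q=2.01$ is optimal. We also leave open the defocusing problem for general $f\in\cH^s$ with $s<0$. By Galilean invariance, it is a large data problem.
\end{remark}

\subsection{Background}
\subsubsection{Asymptotic stability of small ground states}
The first results, for localized data, are due to Soffer and Weinstein \cite{SW} and to Pillet and Wayne \cite{PW}. The localization was removed in \cite{GNT} by means of the conditions \eqref{orth}. The paper \cite{Camps} combines these conditions with a \emph{critical-weighted strategy}, in which cubic terms are estimated in critical spaces and localized terms by local smoothing. Section \ref{sec-sol} follows both works. To our knowledge, $s>1/4$ was the best range for the stability problem.

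\subsubsection{Probabilistic well-posedness theory}
The subject goes back to Bourgain \cite{B96} and to Burq and Tzvetkov \cite{BT}. For \eqref{nls0} on $\R^3$, B\'enyi, Oh and Pocovnicu obtained local solutions and small data scattering for $s>1/4$ in \cite{BOP15}, and local solutions for $s>1/6$ in \cite{BOP19}. Shen, Soffer and Wu \cite{SSW} reached $s=1/6$. They observed that a single wave packet prevents the second Picard iterate from being smoother than $\cH^{3s}$, which is the exponent in Theorem \ref{main}(iii).

The closest result to Theorem \ref{flat} is that of Casteras, F\"oldes and Uraltsev \cite{CFU}, who prove local well-posedness and small data scattering for all $s>0$. They use a Picard expansion whose length tends to infinity as $s\to0$, and they leave the endpoint open. Oh, Okamoto, Pocovnicu and Tzvetkov \cite{OOPT} asked whether Wiener randomized data of negative regularity require an additional assumption of Fourier--Lebesgue type. For the focusing cubic equation on $\R^3$, Proposition \ref{sharp} shows that some assumption is needed, and Theorem \ref{flat} gives a sufficient one for small data.

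\subsection{Organization of the paper}
\subsubsection{Linear and multilinear estimates}
Section \ref{sec-lin} introduces spaces $Y^s_k$ which measure $s$ derivatives in the Galilean frame centered at the frequency $k$. They are variants of the spaces of Herr, Tataru and Tzvetkov \cite{HTT}. In Section \ref{sec-multi} we define a norm $[\,\cdot\,]_{3/4}$ which records bilinear estimates in all frames at once and asks for no regularity. A Whitney decomposition in the manner of \cite{TVV} shows that multiplication by two functions of this class, followed by the Duhamel integral, is bounded on $Y^{3/4}_k$ uniformly in $k$.

\subsubsection{Probabilistic scattering}
In Section \ref{sec-prob} we add the cubes to the datum one by one. Adding the cube $k$, of size $a_k$, changes the solution by an element of $Y_k^{3/4}$. This increment is linear in $g_k$ up to an error $O(|g_k|^2a_k^2)$. The linear parts form a martingale, and the errors are summable when $f\in L^2$. A martingale inequality in Schatten classes then bounds the norm $[\,\cdot\,]_{3/4}$ of the sum, which allows the next step.

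Revealing the randomness progressively, so that the linearized flow is independent of the new variables, is an idea of Bringmann \cite{Bri} and of Deng, Nahmod and Yue \cite{DNY}. They proceed by dyadic shells. With unit cubes, each increment is subcritical and no expansion is needed. Schatten norms are a known tool for random operators, see \cite{Kan} and its references, and for Strichartz estimates \cite{FLLS}.

\subsubsection{Outline of the proof of Theorem \ref{main}}
Section \ref{sec-sol} is deterministic. We write $\psi=Q(z)+U+\xi$, where $U$ solves \eqref{nls0}. The potential and the ground state act on $U$ through localized terms. By local smoothing, these terms can be placed in the equation for $\xi\in\cH^{1/2}$. Proposition \ref{sharp} is proved in the appendix.

\subsubsection*{Notations}
Constants may depend on $V$, $\Phi$ and $C_0$. Space-time norms are taken on $\R_+\times\R^3$. On $\Z^3$ we use the sup norm and $\jb n=1+|n|$. For $A\subset\Z^3$ we set $P_A=\sum_{n\in A}P_n$. The letters $K,L,M,N,R$ denote dyadic integers. The family $\cD_L$ consists of the cubes $Lm+\{0,\dots,L-1\}^3$ with $m\in\Z^3$, and $m$ is the \emph{label} of the cube. We write $A\sim B$ if $A,B\in\cD_L$ have labels at distance between $4$ and $300$. Finally, $P_M^k$ is the projection onto $\{M\le\jb{n-k}<2M\}$ and $\Pi_N$ is the projection onto $[-N,N)^3$.

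\section{Critical spaces and linear estimates}\label{sec-lin}

\subsection{Critical spaces}
Let $V^2$ be the space of right-continuous $u:\R_+\to L^2$ with finite norm
\[
\norm u_{V^2}^2=\sup_{0\le t_0<\dots<t_m}\Big(\norm{u(t_0)}_{L^2}^2+\sum_{i=1}^m\norm{e^{-it_i\Delta}u(t_i)-e^{-it_{i-1}\Delta}u(t_{i-1})}_{L^2}^2\Big).
\]
For $s\in\R$ and $k\in\Z^3$ we set
\[
\norm u_{Y^s_k}=\big\|\jb{n-k}^s\norm{P_nu}_{V^2}\big\|_{\ell^2_n},\qquad Y^s=Y^s_0,\qquad\norm u_Z=\big\|\norm{P_nu}_{V^2}\big\|_{\ell^q_n}.
\]
The space $Z'$ is defined like $Z$, with the dual exponent $q'$. We have $\norm u_{V^2}\le\norm u_{Y^0}$ and $Y^0\subset Z\subset Y^{-1/2}$. If $u$ belongs to $Y^s$ or to $Z$, then $e^{-it\Delta}u(t)$ has a limit at $+\infty$ in $\cH^s$ or in $\cM$ respectively, by dominated convergence. We will often use H\"older's inequality in the form
\begin{equation}\label{holder}
\norm x_{\ell^2(S)}^2\lesssim R^{1/67}\norm x_{\ell^q(S)}^2\qquad\text{if }\#S\lesssim R^3 .
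\end{equation}

By \cite[Proposition 2.5]{HHK}, any $v$ with $\norm v_{V^2}\le1$ is a sum $\sum_{m\ge1}v_m$. Here $v_m$ is a free solution on each of $O(4^m)$ intervals which partition $\R_+$, and $\norm{v_m}_{L^\infty_tL^2_x}\lesssim2^{-m}$. Summing over $m$, we see that the non-endpoint Strichartz estimates hold in $V^2$. With Sobolev's and Bernstein's inequalities, this gives
\begin{gather}
\norm{\jb\nabla^su}_{L^{10/3}_{t,x}}\lesssim\norm u_{Y^s},\qquad\norm u_{L^r_{t,x}}\lesssim\norm u_{Y_k^{3/2-5/r}}\quad(10/3\le r\le5),\label{str}\\
\norm{P_Au}_{L^r_{t,x}}\lesssim K^{3/2-5/r}\norm u_{V^2}\quad(10/3\le r\le\infty,\ \operatorname{diam}A\le K).\label{bern}
\end{gather}
The next lemma is a case of the interpolation principle of \cite{HHK}.

\begin{lemma}\label{transfer}
Let $\operatorname{diam}A\le L$. Suppose that $\norm{h\,e^{it\Delta}P_A\phi}_{L^2_{t,x}}\le b\norm\phi_{L^2}$ for all $\phi$, and that $\norm h_{L^{10/3}_{t,x}}\lesssim L^{1/2}b$. Then $\norm{h\,P_Av}_{L^2_{t,x}}\lesssim b\log(2L)\norm v_{V^2}$.
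\end{lemma}
\begin{proof}
Decompose $v$ as above. Summing over the intervals gives $\norm{hP_Av_m}_{L^2}\lesssim b$. On the other hand, $\norm{hP_Av_m}_{L^2}\le\norm h_{L^{10/3}}\norm{P_Av_m}_{L^5}\lesssim Lb\,2^{-3m/5}$. Sum the minimum of these bounds over $m$.
\end{proof}

\subsection{Duality and local smoothing}
Let $\cI F=-i\int_0^te^{i(t-\tau)\Delta}F(\tau)\,d\tau$. We only consider $F$ such that $P_nF\in L^1_{t,\rm loc}L^2_x$ for all $n$. This includes $F\in L^{4/3}_{t,x}$. Define $\norm F_{DY^s_k}=\sup|\iint F\bar v|$, where $v$ has bounded support in time and frequency and $\norm v_{Y_k^{-s}}\le1$. Define $DZ$ in the same way, with $\norm v_{Z'}\le1$. Then $L^1_t\cH^s\subset DY^s$ and $L^{10/7}_{t,x}\subset DY^0$. We also set
\[
\norm u_{\cL}=\norm{\jb x^{-2}u}_{L^2_{t,x}},\qquad\norm G_{\cL'}=\norm{\jb x^2G}_{L^2_{t,x}},
\]
and recall the local smoothing estimate $\norm{e^{it\Delta}\phi}_\cL\lesssim\norm\phi_{\cH^{-1/2}}$, see \cite{BK}.

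\begin{lemma}\label{linear}
We have
\begin{gather}
\norm{\cI F}_{Y^s_k}\lesssim\norm F_{DY_k^s},\qquad\norm{\cI F}_Z\lesssim\norm F_{DZ},\label{dual}\\
\norm{\cI G}_{Y^{1/2}}\lesssim\norm G_{\cL'},\label{ls1}\\
\norm{e^{it\Delta}\phi+\cI F}_{\cL}\lesssim\norm\phi_{\cH^{-1/2}}+\norm F_{DY^{-1/2}}.\label{ls2}
\end{gather}
\end{lemma}
\begin{proof}
Call $v=\sum_i\mathbf 1_{[t_{i-1},t_i)}e^{it\Delta}\phi_i$ an atom if the sum is finite and $\sum_i\norm{\phi_i}_{L^2}^2\le1$. Atoms are bounded in $V^2$. By the definition of the norm,
\[
\norm{P_n\cI F}_{V^2}\sim\sup_{v\text{ atom}}\Big|\iint F\,\overline{P_nv}\Big|.
\]
Choosing one atom for each $n$ and using duality in the sequence spaces gives \eqref{dual}.

Let $\chi$ be the convolution of $\jb x^{-2}$ with a nonzero nonnegative Schwartz function whose Fourier transform is supported in $[-1,1]^3$. Then $\chi$ is comparable to $\jb x^{-2}$. For an atom $v$, local smoothing gives $\norm{\chi P_nv}_{L^2}\lesssim\jb n^{-1/2}$. Moreover $\chi P_nv$ has frequencies in $S_n=\{n':|n'-n|\le2\}$. Hence $\jb n^{1/2}\norm{P_n\cI G}_{V^2}\lesssim\norm{P_{S_n}(G/\chi)}_{L^2_{t,x}}$, and \eqref{ls1} follows by summing the squares.

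Finally, let $G\in\cL'$ have bounded support in time, and let $v=\int_t^\infty e^{i(t-\tau)\Delta}G\,d\tau$. By \eqref{ls1}, $\norm v_{Y^{1/2}}\lesssim\norm G_{\cL'}$. Therefore
\[
\Big|\iint\Pi_N\cI F\,\bar G\Big|=\Big|\iint F\,\overline{\Pi_Nv}\Big|\lesssim\norm F_{DY^{-1/2}}\norm G_{\cL'},
\]
which proves \eqref{ls2}.
\end{proof}

\subsection{The perturbed evolution and the wave operator}
Under our assumptions, $e^{-itH}\Pc$ satisfies the dispersive estimate \cite{JSS,Yaj}. Hence its retarded integral maps $L^2_tL^{6/5}_x$ to $L^2_tL^6_x$, by \cite{KT}. Since $\jb x^{-2}\in L^3$, we get
\begin{equation}\label{decayH}
\Big\|\int_0^te^{-i(t-\tau)H}\Pc G(\tau)\,d\tau\Big\|_\cL\lesssim\norm G_{\cL'}.
\end{equation}
The function $\phi_0$ is Schwartz, so $\Pc$ is bounded on $\cL$. Recall also that $\W$ is an isometry of $L^2$ onto $\operatorname{Ran}\Pc$, and that $e^{-itH}\W=\W e^{it\Delta}$.

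\begin{lemma}\label{wave}
The operators $\W-1$ and $\W^*-1$ are bounded from $\cH^{-1/2}$ to $\cH^{1/2}$. For $\phi\in\cH^{-1/2}$ we have $\norm{(\W-1)e^{iT\Delta}\phi}_{\cH^{1/2}}\to0$ as $T\to+\infty$.
\end{lemma}
\begin{proof}
By Duhamel's formula,
\[
e^{-itH}\Pc h=\Pc e^{it\Delta}h-i\int_0^te^{-i(t-\tau)H}\Pc Ve^{i\tau\Delta}h\,d\tau.
\]
Thus \eqref{decayH} gives $\norm{e^{-itH}\Pc h}_\cL\lesssim\norm h_{\cH^{-1/2}}$. For Schwartz functions $\phi$ and $h$,
\[
(\W\phi-\Pc\phi\mid h)=i\int_0^\infty(Ve^{it\Delta}\phi\mid e^{-itH}\Pc h)\,dt .
\]
Hence $\norm{(\W-1)\phi}_{\cH^{1/2}}\lesssim\norm{e^{it\Delta}\phi}_\cL+|(\phi\mid\phi_0)|\lesssim\norm\phi_{\cH^{-1/2}}$. The two middle terms tend to zero when $\phi$ is replaced by $e^{iT\Delta}\phi$ and $T\to+\infty$. The bound for $\W^*-1$ follows by duality.
\end{proof}

\section{Bilinear and multilinear estimates for rough functions}\label{sec-multi}

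Throughout this section, $\rho\in\{1/2,3/4\}$ and $\kappa=1/40$.

\subsection{Bilinear estimates in all Galilean frames}
\begin{definition}
For $u\in L^4_{t,x}$, let $[u]_\rho$ be the least constant $b$ such that
\begin{align}
\norm{P_Bu}_{L^{10/3}_{t,x}}&\le b\,L^\kappa,\label{R1}\\
\norm{P_Bu\,P_{A'}v}_{L^2_{t,x}}&\le b\,K^{1-\rho}L^{\kappa-1/2},\label{R2}\\
\norm{P_Bu\,P_Av}_{L^{40/21}_{t,x}}&\le b\,L^{\kappa+3/8-\rho},\label{R3}
\end{align}
for all $K\le L$, all $A\sim B$ in $\cD_L$, all $A'\in\cD_K$ with $A'\subset A$, and all $v$ with $\norm v_{V^2}\le1$.
\end{definition}

This is a norm. By \eqref{bern} and H\"older's inequality, it is lower semicontinuous under convergence of every $P_Bu$ in $L^{10/3}_{t,x}$.

We now dominate it by norms that are suitable for martingales. An \emph{index} is a pair $\bc=(M,B)$ or a triple $\bc=(M,B,A')$, with $B$ and $A'$ as in the definition. We put $R(\bc)=\max(L,M)$. Let $\mathfrak S^p$ be the Schatten class of operators from $L^2_x$ to $L^2_{t,x}$, and fix $p=2000$. Define
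\[
\Theta_\bc h=\begin{cases}P_Bh\ \in\ \cE_\bc:=L^{10/3}_{t,x}&\text{if }\bc=(M,B),\\[3pt]
\dfrac{L^{1/2}}{\min(M,K)}\,(P_Bh)\,e^{it\Delta}P_{A'}\ \in\ \cE_\bc:=\mathfrak S^p&\text{if }\bc=(M,B,A').\end{cases}
\]
In the second line, $P_Bh$ acts by multiplication.

\begin{lemma}\label{increment}
For all $k\in\Z^3$ and all indices $\bc$,
\[
M^\rho\norm{\Theta_\bc P^k_Md}_{\cE_\bc}\lesssim L^{1/200}\,\mathbf 1_{\dist(k,B)<2M}\,\norm d_{Y^\rho_k}.
\]
\end{lemma}
\begin{proof}
Let $h=P_BP^k_Md$. It vanishes unless $\dist(k,B)<2M$, and $\norm h_{V^2}\le M^{-\rho}\norm d_{Y_k^\rho}$. For pairs, \eqref{bern} suffices.

For triples, set $T_h=h\,e^{it\Delta}P_{A'}$. We use Bourgain's estimate \cite{B98}, combined with a Galilean transformation. It states that two free solutions of unit mass, whose frequencies are at mutual distance comparable to $L$, have a product of size $O(K_0L^{-1/2})$ in $L^2_{t,x}$ if one of the two frequency sets has diameter $K_0\lesssim L$. Here we can take $K_0\lesssim\min(M,K)$. Lemma \ref{transfer}, with $e^{it\Delta}P_{A'}\phi$ as the multiplier, gives
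\begin{equation}\label{op}
\norm{T_h}_{\rm op}\lesssim\min(M,K)L^{-1/2}\log(2L)\norm h_{V^2}.
\end{equation}
For an arbitrary function $\tilde h$, Plancherel's theorem gives $\norm{T_{\tilde h}}_{\mathfrak S^2}\lesssim K^{3/2}\norm{\tilde h}_{L^2_{t,x}}$. The Strichartz estimate gives $\norm{T_{\tilde h}}_{\rm op}\lesssim\norm{\tilde h}_{L^5_{t,x}}$. By complex interpolation,
\[
\norm{T_h}_{\mathfrak S^6}\lesssim K^{1/2}\norm h_{L^{10/3}_{t,x}}\lesssim L^{1/2}\norm h_{V^2}.
\]
Since $\norm T_{\mathfrak S^p}\le\norm T_{\mathfrak S^6}^{6/p}\norm T_{\rm op}^{1-6/p}$, the bound \eqref{op} holds in $\mathfrak S^p$ with an extra factor $L^{6/p}$. We conclude because $6/p<1/200$.
\end{proof}

\begin{lemma}\label{assemble}
Let $u\in L^4_{t,x}$ be a sum $\sum_Mu_M$ converging in $L^{10/3}_{t,x}$. Suppose that
\[
M^\rho\norm{\Theta_\bc u_M}_{\cE_\bc}\le R(\bc)^{1/50}
\]
for every index $\bc$, where $M$ is the first entry of $\bc$. Then $[u]_\rho\lesssim1$. In particular, uniformly in $k$,
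\begin{equation}\label{embed}
[d]_\rho\lesssim\norm d_{Y^\rho_k}.
\end{equation}
\end{lemma}
\begin{proof}
Put $b_M=M^{-\rho}\max(L,M)^{1/50}$. Then $\norm{P_Bu_M}_{L^{10/3}}\le b_M$, and summing over $M$ gives \eqref{R1}. The operator norm is at most the Schatten norm, so Lemma \ref{transfer} yields
\begin{equation}\label{piece}
\norm{P_Bu_M\,P_{A'}v}_{L^2}\lesssim b_M\min(M,K)L^{-1/2}\log(2L).
\end{equation}
As $\sum_Mb_M\min(M,K)\lesssim K^{1-\rho}L^{1/50}$, we obtain \eqref{R2}.

Next, $\norm{P_Bu_M\,P_Av}_{L^{5/3}}\lesssim b_M$ by \eqref{bern}. We interpolate this with \eqref{piece} for $K=L$, using $\frac{21}{40}=\frac34\cdot\frac12+\frac14\cdot\frac35$. This gives
\[
\norm{P_Bu_M\,P_Av}_{L^{40/21}}\lesssim b_M\min(M,L)^{3/4}L^{-3/8}\log(2L).
\]
Since $\rho\le3/4$, the sum over $M$ is $O(L^{3/8-\rho+1/50}\log^2(2L))$, which proves \eqref{R3}. For \eqref{embed}, take $u_M=P^k_Md$ and use Lemma \ref{increment}.
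\end{proof}

\subsection{Multilinear estimates}
Let $\Lambda(u_1,u_2,w,v)$ denote $\iint u_1u_2wv\,dx\,dt$ with complex conjugates on any two of the four factors. A \emph{block} of scale $L$ is a quadruple $(B_1,B_2,A,A^*)\in\cD_L^4$ whose labels form a set of diameter at most $300$, and of diameter more than $20$ if $L>1$. Each cube belongs to $O(1)$ blocks.

\begin{lemma}\label{block}
Let $(B_1,B_2,A,A^*)$ be a block of scale $L$. Suppose that $[u_1]_{3/4}$, $[u_2]_\rho$, $\norm w_{V^2}$ and $\norm v_{V^2}$ are at most $1$, and let $A'\in\cD_K$ with $A'\subset A$. Then
\begin{align}
|\Lambda(P_{B_1}u_1,P_{B_2}u_2,P_Aw,P_{A^*}v)|&\lesssim L^{3/10-\rho},\label{B1}\\
|\Lambda(P_{B_1}u_1,P_{B_2}u_2,P_{A'}w,P_{A^*}v)|&\lesssim(K/L)^\rho L^{-1/80}.\label{B2}
\end{align}
\end{lemma}
\begin{proof}
If $L=1$, use \eqref{R1} for $u_1,u_2$, and \eqref{bern} with $r=5$ for $w,v$.

Let $L>1$. List the labels as $m_1,\dots,m_4$, so that $m_2$ and $m_4$ belong to the conjugated factors. Put $\alpha=m_1-m_2$ and $\beta=m_3-m_2$. The integral vanishes unless $m_4=m_2+\alpha+\beta+e$ with $|e|\le1$. There are three ways to split the four factors into two pairs. The corresponding distances between labels are
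\[
(|\alpha|,|\alpha+e|),\qquad(|\beta|,|\beta+e|),\qquad(|\alpha-\beta|,|\alpha+\beta+e|).
\]
The diameter exceeds $20$, so $|\alpha|+|\beta|\ge20$, and we may assume $|\alpha|\ge10$. Then both distances are at least $4$ in the first splitting. The same is true in the second if $|\beta|\ge5$, and in the third if $|\beta|\le4$. Only one splitting pairs $u_1$ with $u_2$. Hence
\[
B_a\sim A\quad\text{and}\quad B_b\sim A^*\qquad\text{for some ordering }\{a,b\}=\{1,2\}.
\]

Write $\rho_1=3/4$ and $\rho_2=\rho$. Two applications of \eqref{R2} with $K=L$ give the bound $L^{1-\rho_1-\rho_2+2\kappa}$, which is \eqref{B1}.

For \eqref{B2}, note that $\norm{P_{B_a}u_a\,P_{A'}w}_{L^{10/3}}\lesssim L^\kappa K^{3/2}$ by \eqref{R1} and \eqref{bern}. We interpolate this with \eqref{R2}, using $\frac{19}{40}=\frac78\cdot\frac12+\frac18\cdot\frac3{10}$, and get
\[
\norm{P_{B_a}u_a\,P_{A'}w}_{L^{40/19}}\lesssim K^{\frac78(1-\rho_a)+\frac3{16}}L^{\kappa-\frac7{16}}.
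\]
We estimate the other pair by \eqref{R3}. The resulting bound is $K^{\frac78(1-\rho_a)+\frac3{16}}L^{-\rho_b-\frac1{80}}$. If $\rho_a=3/4$, then $\rho_b=\rho$ and the exponent of $K$ is $13/32<\rho$. If $\rho_a=1/2$, then $\rho=1/2$ and the bound is $K^{5/8}L^{-3/4-1/80}$. In both cases \eqref{B2} follows.
\end{proof}

\begin{proposition}\label{multi}
Let all the functions below belong to $L^4_{t,x}$. For $|s|\le\rho$ and $k\in\Z^3$,
\begin{align}
|\Lambda(u_1,u_2,w,v)|&\lesssim[u_1]_{3/4}[u_2]_\rho\norm w_{Y^s_k}\norm v_{Y_k^{-s}},\label{T1}\\
|\Lambda(u_1,u_2,w,v)|&\lesssim[u_1]_{3/4}[u_2]_{3/4}\norm w_Z\norm v_{Z'},\label{T2}\\
\norm u_{L^4_{t,x}}^4&\lesssim[u]_{3/4}^{4-q}\norm u_Z^q.\label{T3}
\end{align}
Moreover, for $s=\pm1/2$,
\begin{equation}\label{T4}
|\Lambda(u_1+\varphi_1,u_2+\varphi_2,w,v)|\lesssim\norm w_{Y^s}\norm v_{Y^{-s}}\prod_{i=1,2}\big([u_i]_{3/4}+\norm{\varphi_i}_{Y^{1/2}}\big).
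\end{equation}
\end{proposition}
\begin{proof}
\emph{Whitney decomposition.} Given four points of $\Z^3$, let $\ell_L$ be the diameter of the labels of the cubes of $\cD_L$ that contain them. Then $2\ell_{2L}-1\le\ell_L\le2\ell_{2L}+1$, and $\ell_L\le1$ for large $L$. So there is exactly one $L$ such that $\ell_{2L}\le20$ and either $L=1$ or $\ell_L>20$. This condition depends only on the four cubes of $\cD_L$. It therefore partitions $(\Z^3)^4$ into blocks. A block of this partition which meets $([-N,N)^3)^4$ is contained in it. Since $\Pi_N\to1$ strongly on $L^4_{t,x}$, we can bound $|\Lambda|$ by the sum of the absolute contributions of all blocks.

\emph{Proof of \eqref{T1}.} Normalize the four norms to be $1$. By symmetry between $w$ and $v$, we may assume $s\ge0$.

Consider first the blocks with $\dist(k,A)>10^3L$. The weight $\jb{n-k}$ is constant on $A\cup A^*$ up to a bounded factor. By \eqref{B1} and Cauchy--Schwarz, these blocks contribute $O(L^{-1/5})$ at scale $L$.

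There remain $O(1)$ blocks at each scale, and for them $\norm{P_{A^*}v}_{V^2}\lesssim L^s$. Write $P_Aw=\sum_{K\lesssim L}P_AP^k_Kw$. The term $K$ splits into $O(1)$ pieces of norm $O(K^{-s})$ in $V^2$, each with frequencies in a dyadic subcube of $A$ of side $\min(K,L)$. By \eqref{B2}, these blocks contribute at most
\[
\sum_L\sum_{K\lesssim L}(K/L)^{\rho-s}L^{-1/80}\lesssim1 .
\]

\emph{Proof of \eqref{T2}.} By \eqref{holder}, $\norm{P_Aw}_{V^2}\lesssim L^{1/134}\norm{P_Aw}_Z$. Also $\norm{P_{A^*}v}_{V^2}\le\norm{P_{A^*}v}_{Z'}$. By \eqref{B1} and H\"older's inequality, scale $L$ contributes $O(L^{1/134-9/20})$ times the right-hand side.

\emph{Proof of \eqref{T3}.} Let $y$ be the largest of the norms $\norm{P_Bu}_{V^2}$ over the four cubes of a block. The block contributes $O(L^{-9/20}[u]_{3/4}^2y^2)$ by \eqref{B1}, and $O(Ly^4)$ by \eqref{bern}. The geometric mean with weights $\frac{199}{200}$ and $\frac1{200}$ is $O(L^{-2/5}[u]_{3/4}^{4-q}y^q)$. By \eqref{holder}, the sum of $y^q$ over the blocks of scale $L$ is $O(L^{q/134}\norm u_Z^q)$. We can therefore sum over $L$.

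\emph{Proof of \eqref{T4}.} By symmetry, take $s=1/2$. The terms that contain $u_1$ or $u_2$ are covered by \eqref{T1} and \eqref{embed}. For the last term, the fractional Leibniz rule and \eqref{str} with $r=5$ give
\[
\norm{\jb\nabla^{1/2}(\varphi_1\varphi_2w)}_{L^{10/7}_{t,x}}\lesssim\norm{\varphi_1}_{Y^{1/2}}\norm{\varphi_2}_{Y^{1/2}}\norm w_{Y^{1/2}},
\]
with any conjugates. We pair this with $\jb\nabla^{-1/2}v\in L^{10/3}_{t,x}$.
\end{proof}

\section{Probabilistic scattering without potential}\label{sec-prob}

Enumerate $\Z^3=\{k_1,k_2,\dots\}$ with $|k_j|$ nondecreasing. We write $g_j=g_{k_j}$, $f_j=\Phi(D-k_j)f$ and $a_j=\norm{f_j}_{L^2}$. Put $\epsilon=\norm a_{\ell^q}\lesssim\norm f_\cM$. The following statement is a precise form of Theorem \ref{flat}.

\begin{proposition}\label{rough}
For $0<\delta\le\delta_0$ there is an event $\Omega_{f,\delta}$ satisfying \eqref{prob} on which the following holds. For each $j$, equation \eqref{nls0} has a solution $U_j\in Y^{3/4}$ with datum $\sum_{i\le j}g_if_i$. The sequence $U_j$ converges in $Z\cap L^4_{t,x}$ to a solution $U$ with datum $f^\omega$. Both $u=U_j$ and $u=U$ satisfy
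\begin{equation}\label{Ubound}
[u]_{3/4}+\norm u_Z+\norm u_{L^4_{t,x}}+\norm u_\cL\lesssim\delta .
\end{equation}
If $f\in\cH^s$ with $0\le s\le1/6$, then $U\in Y^s$ and $U-e^{it\Delta}f^\omega\in Y^{3s}$ almost surely on $\Omega_{f,\delta}$.
\end{proposition}

\subsection{Adding one cube}
\begin{lemma}\label{step}
There is $\delta_*>0$ such that the following holds whenever $u\in L^4_{t,x}$ and $[u]_{3/4}\le\delta_*$. For each $j$ there is an $\R$-linear map $\zeta\in\C\mapsto w(\zeta)\in Y_{k_j}^{3/4}$ with $\norm{w(\zeta)}_{Y^{3/4}_{k_j}}\lesssim|\zeta|a_j$. If $|\zeta|a_j\le\delta_*$, the equation
\begin{equation}\label{eqd}
d=\zeta e^{it\Delta}f_j+\cI\big(\cN(u+d)-\cN(u)\big)
\end{equation}
has a solution such that $\norm{d-w(\zeta)}_{Y_{k_j}^{3/4}}\lesssim|\zeta|^2a_j^2$. Both $w(\zeta)$ and $d$ depend continuously on $\zeta$, and on $u$ in the norm $[\,\cdot\,]_{3/4}$.
\end{lemma}
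\begin{proof}
Write $\norm\cdot$ for the norm of $Y^{3/4}_{k_j}$. Then $\norm{e^{it\Delta}f_j}\lesssim a_j$. By \eqref{dual}, \eqref{T1} with $s=\rho=3/4$, and \eqref{embed},
\[
\norm{\cI(\cN(u+d)-\cN(u+d'))}\lesssim(\delta_*+\norm d+\norm{d'})^2\norm{d-d'}.
\]
For small $\delta_*$, the contraction principle gives a solution of \eqref{eqd} with $\norm d\lesssim|\zeta|a_j$.

For the same reason, the $\R$-linear operator $\mathcal Kw=\mu\,\cI(2|u|^2w+u^2\bar w)$ has norm at most $1/2$. Set $w(\zeta)=(1-\mathcal K)^{-1}(\zeta e^{it\Delta}f_j)$. Then
\[
(1-\mathcal K)(d-w(\zeta))=\mu\,\cI(2u|d|^2+\bar ud^2+|d|^2d),
\]
and the right-hand side has norm $O(\norm d^2)$. Continuous dependence follows from the same estimates.
\end{proof}

\subsection{A martingale inequality}
A Banach space is \emph{2-smooth} with constant $\gamma\ge1$ if
\[
\norm{x+y}^2+\norm{x-y}^2\le2\norm x^2+2\gamma^2\norm y^2\qquad\text{for all }x,y.
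\]
For $2\le r<\infty$, the spaces $L^r$ and $\mathfrak S^r$ are 2-smooth with $\gamma^2=r-1$, see \cite{BCL}. The property passes to $\ell^2$-sums.

\begin{lemma}\label{mart}
Let $\cE$ be separable and 2-smooth with constant $\gamma$. Let $x_j,y_j\in\cE$ be measurable functions of $g_1,\dots,g_{j-1}$, with norms bounded by deterministic numbers $b_j$. Put $X_j=(\operatorname{Re}g_j)x_j+(\operatorname{Im}g_j)y_j$. Then
\[
\PP\Big(\sup_n\Big\|\sum_{j\le n}X_j\Big\|>\lambda\Big)\le2\exp\Big(-\frac{c\lambda^2}{\gamma^2\sum_jb_j^2}\Big).
\]
\end{lemma}
\begin{proof}
The $X_j$ are martingale differences. By Pinelis' inequality \cite[Theorem 3.1]{Pin}, for every $\tau>0$ the probability is at most
\[
2e^{-\tau\lambda}\Big\|\prod_j\Big(1+\gamma^2\,\mathbf E_{j-1}\big(e^{\tau\norm{X_j}}-1-\tau\norm{X_j}\big)\Big)\Big\|_{L^\infty(\Omega)}.
\]
Our assumption on $g_j$ implies $\mathbf E(e^{t|g_j|}-1-t|g_j|)\le e^{Ct^2}-1$ for all $t\ge0$. Since $\norm{X_j}\le2b_j|g_j|$, the $j$th factor is at most $\exp(4C\gamma^2\tau^2b_j^2)$. It remains to optimize in $\tau$.
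\end{proof}

\subsection{Proof of Proposition \ref{rough}}
We may assume $0<\epsilon\le\delta$, since otherwise $f=0$ or \eqref{prob} is trivial.

\subsubsection*{Step 1: the stopped construction}
Set $\Omega_0=\Omega$ and $U_0=0$. Suppose that $\Omega_{j-1}$ is an event determined by $g_1,\dots,g_{j-1}$. Suppose also that on this event $U_{j-1}\in Y^{3/4}$ is a continuous function of these variables, with $[U_{j-1}]_{3/4}\le\delta_*$. Apply Lemma \ref{step} with $u=U_{j-1}$ and $\zeta=g_j$.

Put $w_j=w(g_j)$ on $\Omega_{j-1}$, and $w_j=0$ elsewhere. On $\Omega_{j-1}\cap\{|g_j|a_j\le\delta_*\}$, let $d_j$ be the solution of \eqref{eqd}, and put
\[
r_j=d_j-w_j,\qquad U_j=U_{j-1}+d_j.
\]
Let $\Omega_j$ be the part of this last event where $[U_j]_{3/4}\le\delta_*$. By construction, $U_j$ solves \eqref{nls0} with datum $\sum_{i\le j}g_if_i$. Note that $w_j$ is defined on all of $\Omega$ and has the form required in Lemma \ref{mart}.

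\subsubsection*{Step 2: the good event}
Let $\Omega_{f,\delta}$ be the event where $\norm{(g_ja_j)}_{\ell^q}\le\delta$ and
\begin{equation}\label{good}
\sup_n\Big\|\sum_{j\le n}M^{3/4}\Theta_\bc P^{k_j}_Mw_j\Big\|_{\cE_\bc}\le\delta R(\bc)^{1/50}\qquad\text{for every index }\bc .
\end{equation}
By Minkowski's inequality, $\norm{(g_ja_j)}_{\ell^q}$ has norm $O(\sqrt m\,\epsilon)$ in $L^m(\Omega)$ for all $m\ge q$. So the first condition fails with probability at most $Ce^{-c\delta^2/\epsilon^2}$.

For $S\in\cD_R$, let $\alpha_S$ be the $\ell^q$ norm of $a$ over $\{j:\dist(k_j,S)<2R\}$. Then $\alpha_S\le\epsilon$ and $\sum_{S\in\cD_R}\alpha_S^q\lesssim\epsilon^q$. There are $O(R^4)$ indices with $R(\bc)=R$ and $B\subset S$. For each of them, Lemma \ref{increment} and \eqref{holder} allow us to apply Lemma \ref{mart} with
\[
\sum_jb_j^2\lesssim R^{1/100+1/67}\alpha_S^2 .
\]
Since $\frac2{50}-\frac1{100}-\frac1{67}>\frac1{100}$, condition \eqref{good} fails for this index with probability at most $2\exp(-c\delta^2R^{1/100}\alpha_S^{-2})$. Now use $e^{-2x}\lesssim x^{-q/2}e^{-x}$. The total probability of failure is at most
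\[
C\sum_RR^4\exp(-c'\delta^2R^{1/100}\epsilon^{-2})\sum_{S\in\cD_R}(\alpha_S/\delta)^q\lesssim e^{-c''\delta^2/\epsilon^2}.
\]
This proves \eqref{prob}.

\subsubsection*{Step 3: the construction does not stop}
Let $\omega\in\Omega_{f,\delta}\cap\Omega_{n-1}$. Then $|g_n|a_n\le\delta\le\delta_*$, so $U_n$ is defined. We write
\[
U_n=\sum_Mu_M,\qquad u_M=\sum_{j\le n}P_M^{k_j}(w_j+r_j).
\]
The terms $w_j$ are controlled by \eqref{good}. For the terms $r_j$, let $R=R(\bc)$. Lemmas \ref{increment} and \ref{step} and \eqref{holder} give
\[
\sum_{j\le n}M^{3/4}\norm{\Theta_\bc P_M^{k_j}r_j}_{\cE_\bc}\lesssim R^{1/200}\sum_{\dist(k_j,B)<2R}|g_j|^2a_j^2\lesssim R^{1/200+1/67}\delta^2\le R^{1/50}\delta^2 .
\]
By Lemma \ref{assemble}, $[U_n]_{3/4}\le C\delta$, where $C$ does not depend on $n$. If $C\delta_0\le\delta_*$, it follows that $\omega\in\Omega_n$. By induction, all the $U_n$ are defined on $\Omega_{f,\delta}$ and satisfy $[U_n]_{3/4}\le C\delta$.

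\subsubsection*{Step 4: convergence}
By \eqref{dual} and \eqref{T2}, for $0\le i<j$,
\[
\norm{U_j-U_i}_Z\lesssim\norm{(g_la_l)_{i<l\le j}}_{\ell^q}+\delta^2\norm{U_j-U_i}_Z .
\]
The last term is finite and can be absorbed. So $(U_j)$ is a Cauchy sequence in $Z$, of norm $O(\delta)$. By \eqref{T3}, the same is true in $L^4_{t,x}$. The limit $U$ belongs to $C(\R_+;\cM)$ and solves \eqref{nls0}. It satisfies $[U]_{3/4}\lesssim\delta$ by lower semicontinuity. The bound in $\cL$ follows from \eqref{ls2}, from \eqref{T1} with $s=-1/2$, and from $Z\subset Y^{-1/2}$. This proves \eqref{Ubound}.

\subsubsection*{Step 5: nonlinear smoothing}
Let $f\in\cH^s$ with $0\le s\le1/6$. Almost surely, $\sum_j\jb{k_j}^{2s}|g_j|^2a_j^2<\infty$. By \eqref{T1}, $\norm{U_j}_{Y^s}\lesssim\norm{U_j(0)}_{\cH^s}$, so $U\in Y^s$.

For $N\ge64$, let $\mathcal A_N$ be the set of cubes of $\cD_{N/64}$ that lie in $[-N,N)^3$ but not in $[-N/64,N/64)^3$. Define the 2-smooth norm
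\[
\norm u_\cE^2=\sum_N\sum_{A\in\mathcal A_N}N^{2s}\norm{P_Au}_{L^{30/7}_{t,x}}^2 .
\]
These cubes have bounded overlap. Hence \eqref{str} gives $\norm d_\cE\lesssim\jb k^s\norm d_{Y_k^{1/3+s}}$. By Lemma \ref{mart}, the partial sums of $\sum_jw_j$ are almost surely bounded in $\cE$. Also $\sum_j\norm{r_j}_\cE\lesssim\sum_j\jb{k_j}^s|g_j|^2a_j^2<\infty$. Thus $U\in\cE$, and the numbers
\[
c_N=N^s\max_{A\in\mathcal A_N}\norm{P_AU}_{L^{30/7}}
\]
are square summable.

The difference $\cN(\Pi_NU)-\cN(\Pi_{N/2}U)$ has frequencies in $[-3N,3N]^3$. It is a sum of $O(1)$ products $\mu P_{A_1}U\,\overline{P_{A_2}U}\,P_{A_3}U$. The cubes $A_i\in\cD_{N/64}$ lie in $[-N,N)^3$, and at least one of them lies outside $[-N/2,N/2)^3$. There are two cases.
\begin{itemize}
\item All three cubes are in $\mathcal A_N$. Then the product is $O(N^{-3s}c_N^3)$ in $L^{10/7}_{t,x}$, hence $O(c_N^3)$ in $DY^{3s}$.
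\item One cube lies in $[-N/64,N/64)^3$. Then the three cubes form a block with each output cube that contributes. Apply \eqref{B1}, taking for $w$ a factor outside $[-N/2,N/2)^3$. The norm in $DY^{3s}$ is $O(N^{2s-9/20}\norm U_{Y^s})$.
\end{itemize}
Both bounds are summable in $N$, and $\cN(\Pi_{32}U)\in DY^{3s}$ by \eqref{bern}. Therefore $\cN(U)\in DY^{3s}$, and \eqref{dual} concludes the proof. \qed

\section{Probabilistic asymptotic stability for small ground states}\label{sec-sol}

In this section, $U$ is any solution of \eqref{nls0} that satisfies \eqref{Ubound}, and $\delta$ is small.

For a compact interval $I$, we define $Y^s(I)$ by using only partitions of $I$. The previous estimates hold on $I$, by extending functions by zero. Suppose that $\varphi\in Y^s([t_0,t_1])$ and that each $P_n\varphi$ is absolutely continuous in $L^2$, as is the case for solutions. Then, by dominated convergence,
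\begin{equation}\label{cont}
T\mapsto\norm\varphi_{Y^s([t_0,T])}\ \text{ is continuous, and is comparable to }\norm{\varphi(t_0)}_{\cH^s}\text{ at }T=t_0 .
\end{equation}

\subsection{Local existence}
\begin{lemma}\label{local}
There are $T_0,\delta_2>0$ such that the following holds on every interval $I=[t_0,t_0+T]$ with $T\le T_0$.
\begin{enumerate}[(i)]
\item If $\delta+\norm{\varphi_0}_{\cH^{1/2}}\le\delta_2$, then \eqref{nls} has a solution $\psi=U+\varphi$ on $I$ with $\varphi(t_0)=\varphi_0$ and $\norm\varphi_{Y^{1/2}(I)}\lesssim\delta+\norm{\varphi_0}_{\cH^{1/2}}$.
\item Let $\psi=U+\varphi$ and $\psi'=U'+\varphi'$ be solutions on $I$. Suppose that $U,U'$ satisfy \eqref{Ubound} with $\delta\le\delta_2$, and that $\varphi,\varphi'$ have norm at most $\delta_2$ in $Y^{1/2}(I)$. Then
\[
\norm{\psi-\psi'}_{Y^{-1/2}(I)}\lesssim\norm{\psi(t_0)-\psi'(t_0)}_{\cH^{-1/2}}.
\]
\end{enumerate}
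\end{lemma}
\begin{proof}
The equation for $\varphi$ is
\[
i\partial_t\varphi+\Delta\varphi=V\varphi+VU+\cN(U+\varphi)-\cN(U).
\]
The first term is $O(T_0\norm\varphi_{Y^{1/2}(I)})$ in $L^1_t\cH^{1/2}$. The second is $O(\delta)$ in $\cL'$, so \eqref{ls1} applies to it. The cubic terms all contain a factor $\varphi$, and are estimated by \eqref{T4} with $s=1/2$. The contraction principle gives (i).

For (ii), apply \eqref{T4} with $s=-1/2$ and $w=\psi-\psi'$ to $\cN(\psi)-\cN(\psi')$, and estimate $V(\psi-\psi')$ in $L^1_t\cH^{-1/2}$.
\end{proof}

\subsection{Nonlinear ground states}
The next lemma is \cite[Lemmas 2.1 and 2.3]{GNT}, stated in the spaces that we need.

\begin{lemma}\label{ground}
For small $z$, there are solutions of \eqref{gs} such that $z\mapsto Q(z)$ is smooth with values in $\mathcal W=\jb x^{-2}\cH^3$ and $Q(e^{i\alpha}z)=e^{i\alpha}Q(z)$. In $\mathcal W$ we have $Q=z\phi_0+O(|z|^3)$ and $\mathrm D_zQ=(1,i)\phi_0+O(|z|^2)$.

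Every $\psi$ that is small in $\cH^{-3}$ can be written as $Q(z)+\eta$ with $\eta\in\cH_c(z)$, for a unique small $z$. The map $\psi\mapsto z$ is smooth, and $|z|\lesssim\norm\psi_{\cH^{-3}}$.
\end{lemma}
\begin{proof}
The space $\mathcal W$ is an algebra. The operator $\mathcal R=(H-e_0)^{-1}\Pc$ is bounded on it, because $\mathcal R=(-\Delta-e_0)^{-1}(\Pc-V\mathcal R)$. Look for $Q=z(\phi_0+h)$ and $E=e_0+e$, with $h$ real and orthogonal to $\phi_0$. Then \eqref{gs} becomes
\[
h=\mathcal R\big(eh-\mu|z|^2(\phi_0+h)^3\big),\qquad e=\mu|z|^2\big((\phi_0+h)^3\mid\phi_0\big).
\]
The implicit function theorem gives $(h,e)\in\mathcal W\times\R$ as a smooth function of $|z|^2$ which vanishes at $0$.

The conditions \eqref{orth} for $\eta=\psi-Q(z)$ are two smooth equations in $(\psi,z)\in\cH^{-3}\times\C$. Their differential in $z$ at the origin is invertible. A second application of the implicit function theorem finishes the proof.
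\end{proof}

\subsection{Global a priori estimates}
Let $\psi=U+\varphi$ be a solution on $[0,T]$ with $\varphi\in Y^{1/2}([0,T])$. Assume that $\psi$ stays small in $\cH^{-3}$ and that $\norm{\varphi(0)}_{\cH^{1/2}}\le\delta$. Using Lemma \ref{ground}, we write
\[
\psi=Q(z)+\eta,\qquad\eta=U+\xi,\qquad\fm=\dot z+iE(z)z .
\]

Since $\partial_t\psi\in L^1_t\cH^{-3}$, the function $z$ is absolutely continuous, and we may differentiate the conditions \eqref{orth}. The terms linear in $\eta$ cancel, as shown in \cite[Section 3.2]{GNT}. What remains is
\[
\sum_{l=1,2}\operatorname{Re}\big[(i\partial_{z_j}Q\mid\partial_{z_l}Q)+(i\eta\mid\partial_{z_j}\partial_{z_l}Q)\big]\fm_l=-\operatorname{Re}(F_2\mid\partial_{z_j}Q),\qquad j=1,2,
\]
where $F_2$ is the part of $\cN(Q+\eta)$ of degree at least two in $\eta$. That computation only pairs the equation with $\partial_{z_j}Q\in\cH^3$, so it is valid here. The matrix on the left is close to a fixed invertible matrix. Since $\mathcal W\subset\jb x^{-2}L^\infty$, we obtain
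\begin{equation}\label{mod}
\norm\fm_{L^1_t}\lesssim\norm z_{L^\infty_t}\norm\eta_\cL^2+\norm\eta_\cL\norm\eta_{L^4_{t,x}}^2 .
\end{equation}

By gauge covariance and \eqref{gs},
\begin{equation}\label{eqQ}
i\partial_tQ(z)+\Delta Q(z)=VQ+\cN(Q)+i\,\mathrm D_zQ\,\fm .
\end{equation}
The right-hand side of \eqref{mod} is finite on $[0,T]$. Hence that of \eqref{eqQ} is in $L^1_t\cH^{1/2}$, and $Q(z)$ and $\xi=\varphi-Q(z)$ belong to $Y^{1/2}([0,T])$. Define
\[
X(T)=\sup_{[0,T]}|z|+\norm\xi_{Y^{1/2}([0,T])}+\norm\xi_{\cL([0,T])}.
\]
This quantity is continuous in $T$ by \eqref{cont}, and $X(0)\lesssim\delta$.

\begin{proposition}\label{apriori}
We have $\norm\fm_{L^1(0,T)}\lesssim(\delta+X(T))^3$ and $X(T)\lesssim\delta+(\delta+X(T))^3$.
\end{proposition}
\begin{proof}
Put $b=\delta+X(T)$. Then $\norm\eta_{L^4}+\norm\eta_\cL\lesssim b$, and \eqref{mod} gives the first bound. As $|\frac d{dt}|z||\le|\fm|$, we also get $\sup|z|\lesssim\delta+b^3$.

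Subtracting \eqref{nls0} and \eqref{eqQ} from \eqref{nls}, we find $i\partial_t\xi+\Delta\xi=V\xi+F+G$, where
\[
F=\cN(U+\xi)-\cN(U)-i\,\mathrm D_zQ\,\fm,\qquad G=VU+\cN(Q+\eta)-\cN(Q)-\cN(\eta).
\]
By \eqref{T4} and the bound on $\fm$, we have $\norm F_{DY^{1/2}}\lesssim b^3$. Moreover,
\[
|G|\lesssim|VU|+|z|^2\jb x^{-4}|\eta|+|z|\jb x^{-2}|\eta|^2,
\]
so $\norm G_{\cL'}\lesssim\delta+b^3$.

Let $\xi_1=e^{it\Delta}\xi(0)+\cI F$ and $\xi_2=\xi-\xi_1$. By \eqref{ls2}, $\norm{\xi_1}_\cL\lesssim\delta+b^3$. The function $\xi_2$ vanishes at $t=0$ and solves $i\partial_t\xi_2=H\xi_2+V\xi_1+G$. By \eqref{decayH}, $\norm{\Pc\xi_2}_\cL\lesssim\delta+b^3$. Hence $\norm{\Pc\eta}_\cL\lesssim\delta+b^3$.

The conditions \eqref{orth} and Lemma \ref{ground} give $|(\eta\mid\phi_0)|\lesssim|z|^2\norm{\jb x^{-2}\eta}_{L^2}$. Since $z$ is small, it follows that $\norm\eta_\cL\lesssim\norm{\Pc\eta}_\cL$. Therefore $\norm\xi_\cL\lesssim\delta+b^3$. Finally, \eqref{dual} and \eqref{ls1} yield
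\[
\norm\xi_{Y^{1/2}}\lesssim\delta+\norm F_{DY^{1/2}}+\norm{V\xi+G}_{\cL'}\lesssim\delta+b^3.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\omega\in\Omega_{f,\delta}$, and let $U$ be given by Proposition \ref{rough}.

\subsubsection*{Global existence and uniqueness}
Lemma \ref{local} gives a local solution $\psi=U+\varphi$ with $\varphi(0)=\psi_0$. By Proposition \ref{apriori} and the continuity of $X$, we have $X(T)\le C\delta$ as long as $\psi$ exists and stays small in $\cH^{-3}$. This implies $\norm{\varphi(T)}_{\cH^{1/2}}\lesssim\delta$, with a constant that does not depend on $T$. So Lemma \ref{local} extends the solution by a further time $T_0$, on which it stays small in $\cH^{-3}$. The solution is therefore global, and
\begin{equation}\label{final}
\norm z_{L^\infty_t}+\norm\xi_{Y^{1/2}}+\norm\xi_\cL\lesssim\delta,\qquad\norm\fm_{L^1_t}\lesssim\delta^3 .
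\end{equation}

Suppose that another solution $U+\varphi'$, with $\varphi'\in Y^{1/2}_{\rm loc}$, agrees with $\psi$ at time $t_0$. By \eqref{cont}, $\varphi'$ is $O(\delta)$ in $Y^{1/2}$ on a short interval after $t_0$. By Lemma \ref{local}(ii), the two solutions agree there. This proves the uniqueness stated in Remark \ref{rem-unique}.

The same construction applies to each $U_j$. It produces a global solution $\psi_j\in Y^{1/2}_{\rm loc}$, which is the usual solution with datum $\psi_0+U_j(0)$. Iterating Lemma \ref{local}(ii) on intervals of length $T_0$ gives
\[
\norm{\psi_j-\psi}_{L^\infty([0,T];\cH^{-1/2})}\le C_T\norm{U_j(0)-f^\omega}_{\cH^{-1/2}}\to0 .
\]
This proves (i).

\subsubsection*{Scattering}
The bounds in (ii) follow from \eqref{Ubound} and \eqref{final}. The derivative of $z\exp(i\int_0^tE)$ has modulus $|\fm|\in L^1$, so this function converges. Since $\eta=U+\xi\in Z$, the limit of $e^{-it\Delta}\eta(t)$ exists in $\cM$. We call it $f^\omega+h_+$.

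For (iii) we may assume $s\le1/6$. Then $\eta-e^{it\Delta}f^\omega\in Y^{3s}$ by Proposition \ref{rough} and \eqref{final}. This gives continuity and convergence in $\cH^{3s}$, and $Q(z(t))$ is continuous in that space too. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $f=\epsilon\W^*u_0$. Then $\norm f_\cM\le\epsilon\norm{u_0}_{L^2}$, and $f\in\cH^s$ by Lemma \ref{wave}. Also $\epsilon\tilde u_0^\omega=\W f^\omega$. The datum is therefore $f^\omega+\psi_0'$, with
\[
\psi_0'=\psi_0+(\W-1)f^\omega.
\]
On $\Omega_{f,\delta_1}$ we have $\norm{f^\omega}_\cM\lesssim\delta_1$. If $\delta_1$ is small enough, Lemma \ref{wave} gives $\norm{\psi_0'}_{\cH^{1/2}}\le\delta_0$. We apply Theorem \ref{main} on $\Omega_{f,\delta_0}\cap\Omega_{f,\delta_1}$, and we do the same for negative times.

The difference $\epsilon e^{-itH}\tilde u_0^\omega-e^{it\Delta}f^\omega=(\W-1)e^{it\Delta}f^\omega$ belongs to $C(\R;\cH^{1/2})$. Hence $v\in C(\R;\cH^r)$. Finally, set $\eta_+=\W h_+\in\cH^r\cap\operatorname{Ran}\Pc$. By Lemma \ref{wave},
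\[
e^{-itH}(\epsilon\tilde u_0^\omega+\eta_+)-e^{it\Delta}(f^\omega+h_+)=(\W-1)e^{it\Delta}(f^\omega+h_+)\to0\quad\text{in }\cH^{1/2}.\qquad\qed
\]

\appendix
\section{Blow-up below $L^2$}

We prove Proposition \ref{sharp} by Glassey's virial argument \cite{Gla} in a moving frame. Fix $\phi\ne0$ with $\hat\phi\in C_c^\infty$, and set
\[
f(x)=\lambda e^{ik\cdot x}\phi(x-x_0),\qquad k\in\Z^3 .
\]
We will choose $\lambda$, then $k$, then $x_0$. We have $\norm f_{\cH^s}\lesssim\lambda\jb k^s$. Moreover,
\[
f^\omega=\lambda e^{ik\cdot x}\phi_k^\omega(x-x_0),\qquad\phi_k^\omega=\sum_lg_{k+l}\Phi(D-l)\phi .
\]
This sum is finite and almost surely nonzero, and its law does not depend on $k$. So there is $C_\epsilon$ such that, with probability at least $1-\epsilon$,
\[
\norm{\jb y\phi_k^\omega}_{\cH^1}\le C_\epsilon,\qquad\norm{\phi_k^\omega}_{L^4}\ge C_\epsilon^{-1}.
\]
We work on this event. Constants below may depend on $C_\epsilon$.

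Write $\psi(t,x)=e^{ik\cdot x-i|k|^2t}u(t,x-x_0-2kt)$. Then $u$ solves \eqref{nls} with datum $\lambda\phi_k^\omega$ and potential $\tilde V(t,y)=V(y+x_0+2kt)$. Given $k$, we can take $x_0$ so large that
\[
|\tilde V|+|y||\nabla\tilde V|+|\partial_t\tilde V|\le1+|y|^2\qquad(0\le t\le1).
\]
Indeed, this holds for large $y$ whatever $x_0$ is, and for bounded $y$ it follows from the decay of $V$. Define
\[
I=\int(1+|y|^2)|u|^2\,dy,\qquad\mathsf E=\int\Big(|\nabla u|^2+\tilde V|u|^2-\tfrac12|u|^4\Big)dy .
\]
For $t\le1$, the energy and virial identities give $\mathsf E'=\int\partial_t\tilde V|u|^2\le I$ and
\[
I''=8\mathsf E-2\int|u|^4-\int(8\tilde V+4y\cdot\nabla\tilde V)|u|^2\le8\mathsf E+8I .
\]
Initially $I+|I'|\le C\lambda^2$, and $\mathsf E\le-c\lambda^4$ if $\lambda$ is large.

Suppose that the $\cH^1$ solution exists on $[0,T]$ with $T\le1/4$, and let $I^*=\sup_{[0,T]}I$. Integrating twice,
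\[
0\le I(t)\le C\lambda^2-4c\lambda^4t^2+8t^2I^*\qquad(0\le t\le T).
\]
This gives first $I^*\le2C\lambda^2$, and then $T\le C'/\lambda$. Choose $\lambda$ with $C'/\lambda<\min(\epsilon,1/4)$, then $k$ with $\norm f_{\cH^s}\le\epsilon$, and then $x_0$. The $\cH^1$ solution blows up before time $\epsilon$. By persistence of regularity, so does the $\cH^{1/2}$ solution. \qed

\begin{remark}
The same example rules out Corollary \ref{cor} for $\mu=-1$ and $-1/2\le s<0$. Take $u_0=\W f$, so that $f^\omega=\tilde u_0^\omega+(1-\W)f^\omega$. By Lemma \ref{wave}, $u_0$ is small in $\cH^s$, and the last term is small in $\cH^{1/2}$ with high probability.
\end{remark}

\end{document}
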